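# On near integrability of impact systems with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** The near integrability theorem for separable 2 degrees of freedom impact systems with one wall is extended to systems with up to four walls, and the exact range of its validity is found. Both the walls and the potential are perturbed. Tori that reach two perpendicular walls pass through their corner, and it is shown that their fate is decided at this point. If each such corner is right-angled, and two explicit expressions in the wall curvatures and the derivatives of the potential vanish there, KAM tori fill the region up to measure $O(\sqrt\epsilon)$. In every other case at most one KAM torus survives, however small the perturbation is. Only a bi-Lipschitz conjugacy to an irrational rotation is required of a KAM torus. For straight perpendicular walls, the condition is that the mixed second derivative of the potential vanishes at the corners.

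## 1 Background

A Hamiltonian impact system describes a particle that moves in a potential and reflects elastically from the boundary of its domain. Such systems are limits of smooth models with steep repelling forces [7]. The simplest integrable ones consist of two uncoupled oscillators with walls perpendicular to the axes. Since reflections are not smooth, it is not automatic that KAM theory applies to their perturbations.

Pnueli and Rom-Kedar [8] proved that it does apply when there is one wall. Away from separatrices, tangency and non-twist tori they constructed a smooth return map. They deduced that a perturbation of size $\epsilon$ of the wall and the potential leaves KAM tori on all but $O(\sqrt\epsilon)$ of this region. They later gave a global version for one wall, with a discussion of integrable systems with several walls [9], and studied the vicinity of the tangent torus [10]. For earlier KAM results with impacts see [12]. Corners have been studied in other regimes. Reentrant corners produce level sets of higher genus [1, 3], and the billiard map at a corner is in general discontinuous [11]. To our knowledge, the persistence problem for two perpendicular walls has not been settled.

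The difficulty is that every torus which reaches both walls passes through their corner. Unlike tangency, this singularity cannot be avoided by removing a few tori.

Here we solve the persistence problem for every product domain, including the quadrant, the half-strip and the rectangle. The main result, Theorem 3.1, is a dichotomy. If three scalar conditions hold at each corner that the tori reach, the conclusion of [8] holds. If one of them fails, at most one KAM torus is left. The one-wall theorem, for smooth data, is the case with no conditions.

The reason is that the singularity of the return map is the commutator of the reflections in the two walls. By time reversal symmetry, the singularity of the generating function has order 1, order 3, or order at least 5. At order 5 the finitely differentiable KAM theorem of Bounemoura [2] applies. Order 1 is a discontinuity. At order 3 the map is $C^{1,1}$, and a separate non-existence argument is needed.

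The first step of that argument is a finite-difference form of Herman's Schwarzian a priori estimate [5]. Related ideas are Hubacher's destruction of caustics by a jump in curvature [6], where the singularity is stronger, and the study of exactly commuting billiards [4].

The paper is organized as follows. Section 2 presents the setup, the corner conditions and the return map. The main theorem is proved in Section 3 and illustrated in Section 4. Section 5 discusses its scope. The appendix contains the computation of the commutator.

## 2 Setup and integrability results

Consider the Hamiltonian
$$H=\tfrac12|p|^2+U(q),\qquad U=V_1(q_1)+V_2(q_2)+\epsilon V_r(q_1,q_2)$$
at a fixed energy $E$. At $\epsilon=0$ the particle moves in $D_1\times D_2$, where each $D_i$ is a closed interval, bounded or not. Each finite end point $a$ of $D_i$ gives a *wall of type $i$*. For $\epsilon>0$ this wall is moved to
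$$q_i=a+\epsilon Q_{i,a}(q_{3-i}).$$

All functions are $C^\infty$. The functions $V_r$ and $Q_{i,a}$ may depend on $\epsilon$, provided they stay in a fixed bounded subset of $C^\infty$. For a smooth function, $O(\epsilon)$ refers to the function and to each of its derivatives.

At $\epsilon=0$ a reflection only reverses one $p_i$, so the partial energies $H_i=p_i^2/2+V_i$ are conserved. Each $q_i$ oscillates between two end points with a period $T_i$. Let $I_i=\frac1{2\pi}\oint p_i\,dq_i$. Let $\varphi_i$ be the angle that grows linearly in time and equals $0$ at the left end and $\pi$ at the right end. These variables are canonical.

**Definition 2.1.** A continuous family of unperturbed tori of energy $E$, parametrized by $I_2$ in a compact interval $\mathcal I$, is a *regular twist family* if:

- each end point of each oscillation is either a simple turning point in the interior of $D_i$ or a wall met with non-zero velocity;
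- $d(T_1/T_2)/dI_2\neq0$ on $\mathcal I$.

A corner is *active* if the tori reach both of its walls.

These conditions exclude separatrices, tangencies and non-twist tori, as in [8]. They are open, so we may work on a slightly larger interval. The action-angle variables are smooth at turning points. At a wall they extend smoothly from each side, by continuing the orbits through the wall.

### 2.1 Reflections at a corner

Let $c$ be an active corner of the perturbed domain. If it is right-angled, choose Cartesian coordinates $(x,y)$ centered at $c$ in which the domain is tangent to the quadrant $x,y\ge0$. The two walls are then
$$x=\tfrac12k_1y^2+\tfrac16k_1'y^3+O(y^4),\qquad y=\tfrac12k_2x^2+\tfrac16k_2'x^3+O(x^4).$$
Thus $k_i$ is the curvature of the wall of type $i$ at $c$, and $k_i'$ is its arclength derivative away from $c$. With all terms evaluated at $c$, put
$$N_i=U_{xy}-3k_1U_y-3k_2U_x+2(E-U)(k_i'-3k_1k_2),\qquad i=1,2. \tag{1}$$

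**Definition 2.2.** The corner is *separable* if it is right-angled and $N_1=N_2=0$.

Continue both walls beyond $c$. Let $\Lambda$ be the space of local orbits of the smooth flow on $H=E$ that pass near $c$, in directions bounded away from those of the walls. It is a symplectic surface. It contains the curve $L$ of the orbits $\ell_v$ that pass through $c$ with velocity $v$.

Reflection in the continued wall of type $i$ is a smooth symplectic involution $R_i$ of $\Lambda$, and it preserves $L$. An orbit that enters the corner region undergoes
$$T_+=R_1R_2\qquad\text{or}\qquad T_-=R_2R_1,$$
according to which wall it meets first.

**Lemma 2.3** (Corner map). *Let $\epsilon$ be small.*

*(a) If the corner is not right-angled, then $T_+\ell_v\ne T_-\ell_v$ for every $v$.*

*(b) If it is right-angled, then $T_\pm\ell_v=\ell_{-v}$, and $T_\pm$ have the same 1-jet at every $\ell_v$. They have the same 2-jet at $\ell_v$ if and only if*
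$$N_1v_y^2+N_2v_x^2=0. \tag{2}$$

*(c) If it is separable, then $T_\pm$ have the same 3-jet at every $\ell_v$.*

*Proof.* Let $\beta$ be the angle of the corner, which is close to $\pi/2$. On $L$ the two maps rotate $v$ by $2\beta$ in opposite directions. This proves (a) and the first claim of (b).

Let $\beta=\pi/2$ and $Z=T_-^{-1}T_+=T_+^2$. Choose local symplectic coordinates $(b,\zeta)$ with $L=\{b=0\}$. Since $Z$ fixes $L$ pointwise, it has a generating function $b\zeta'+S(b,\zeta')$ with $S=O(b^2)$. If $S=e(\zeta')b^n+O(b^{n+1})$, then
$$Z(b,\zeta)=\big(b+O(b^n),\ \zeta-n\,e(\zeta)b^{n-1}+O(b^n)\big). \tag{3}$$

Appendix A shows that the images under $T_+$ and $T_-$ of a curve crossing $L$ transversally at $\ell_v$ are always tangent. It also shows that they have second order contact exactly when (2) holds. Apply this to the curves $\zeta=\text{const}$. By (3), $S=O(b^3)$, and the coefficient of $b^3$ vanishes exactly where (2) holds. This proves (b).

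In case (c) we may therefore take $n=4$ in (3). Time reversal $\iota$ is an antisymplectic involution of $\Lambda$ that commutes with $R_1$ and $R_2$. The map $A=\iota T_+$ is antisymplectic and fixes $L$ pointwise, so
$$A(b,\zeta)=(-b+O(b^2),\ \zeta+O(b)).$$
Moreover $A^2=Z$, so $AZ=ZA$. By (3), the second components of $AZ-A$ and $ZA-A$ are $-4eb^3+O(b^4)$ and $4eb^3+O(b^4)$, respectively. Hence $e=0$, and $Z=\mathrm{id}+O(b^4)$. ∎

### 2.2 The return map

Write $t=\varphi_1$, $\theta=\varphi_2$ and $I=I_2$. On the unperturbed energy surface $I_1=-K_0(I)$, where $K_0'=T_1/T_2>0$ and $K_0''\ne0$.

The values $t\in\{0,\pi\}$ modulo $2\pi$ at which the first oscillator meets a wall are called *wall times*. The lines $\theta=0$ or $\theta=\pi$ at which the second one meets a wall are called *wall lines*. Each pair consisting of a wall time and a wall line corresponds to one active corner.

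**Lemma 2.4** (Removal of the walls). *For small $\epsilon$ there are piecewise smooth canonical coordinates $(\Theta,J)$, depending on $t$ and $O(\epsilon)$-close to $(\theta,I)$, in which the impact flow near the family has the following form.*

*(a) Between wall times it is the flow of a smooth Hamiltonian $K_0(J)+O(\epsilon)$ on the annulus, with time $t$.*

*(b) At a wall time it jumps by a map $G$ with generating function $\Theta J'+g(\Theta,J')$. On each closed strip between wall lines, $g$ is smooth and $O(\epsilon)$. It vanishes on the wall lines.*

*(c) Let $G_\pm$ be the branches of $G$ on the two sides of a wall line. There are smooth charts $a,a'$ on the space $\Lambda$ of the corresponding corner, sending $L$ to this line, such that $G_\pm=a'T_\pm a^{-1}$.*

*Proof.* First straighten the walls by the change of variables
$$q_i\mapsto q_i-\epsilon\sum_a\chi_a(q_i)Q_{i,a}(q_{3-i}),\qquad i=1,2.$$
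Here $\chi_a$ equals $1$ near $a$ and $0$ near the other end point. Lift this change to the momenta. The Hamiltonian becomes $H_1+H_2+O(\epsilon)$, and it remains even in $p$. A reflection in a wall of type $i$ preserves $q$, the tangential momentum $p_{3-i}$, and $H$.

Introduce the unperturbed action-angle variables of the straightened coordinates, and solve $H=E$ for $I_1=-K(I,\theta,t)$. The function $K=K_0+O(\epsilon)$ is smooth on each closed cell bounded by wall lines and wall times. It extends smoothly beyond the cell, by ignoring the walls. Inside a cell the motion is the flow of $K$. At a wall time the pair $(\theta,I)$ is preserved. At a wall line the pair $(t,K)$ is preserved.

Fix a wall line $\theta=\theta_0$ and an adjacent cell, and solve
$$w_t+K(J+w_\theta,\theta,t)=K_0(J),\qquad w(\theta_0,t,J)=0.$$
Since $K_I>0$, the problem is non-characteristic. It has a unique smooth solution $w=O(\epsilon)$ in a neighborhood of the line that is independent of $\epsilon$. If there are no wall times, this solution is periodic in $t$.

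Multiply $w$ by a cutoff in $\theta$ that equals $1$ near the line. Do this on both sides of every wall line, and call the resulting function $W$. Define
$$I=J+W_\theta,\qquad \Theta=\theta+W_J .$$
This transformation preserves the wall lines, because $W_J=0$ there. The new Hamiltonian is $K+W_t$, and it equals $K_0(J)$ on both sides of each wall line. On the line itself $W_t=0$, so $K=K_0(J)$ and $J$ is unchanged by the reflection. This proves (a).

At a wall time the function $W$ changes, and $G$ is the transition between the two sets of coordinates. For each set,
$$I\,d\theta-J\,d\Theta=d(W-JW_J),$$
and this primitive vanishes on the wall lines. Hence $G$ is an exact near-identity map of each strip, with a primitive that vanishes on the boundary. This proves (b).

Near a corner, let $a$ be the coordinates $(\Theta,J)$ just before the wall time, continued smoothly from the cell of incoming orbits. Let $a'$ be the coordinates just after the wall time, continued from the cell of outgoing orbits. The reflection $R_2$ is invisible in these coordinates. If $\Theta>\theta_0$ at the wall time, the wall of type 2 has already been met, and $G=a'R_1R_2a^{-1}$. If $\Theta<\theta_0$, then $G=a'R_2R_1a^{-1}$. This proves (c). ∎

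Let $F$ be the return map to the section $t=\pi/2$. We consider it on $\mathbb A=(\mathbb R/2\pi\mathbb Z)\times\mathcal I'$, where $\mathcal I'$ is a fixed small open neighborhood of $\mathcal I$. It is defined outside the set $\mathcal S$ of points that hit a corner before returning.

**Definition 2.5.** A *KAM circle* is a homotopically non-trivial bi-Lipschitz embedding $\Gamma:\mathbb R/\mathbb Z\to\mathbb A$ that meets $\mathcal S$ in finitely many points and satisfies
$$F(\Gamma(s))=\Gamma(s+\omega)$$
at all other points, for some irrational $\omega$. The orbits through it form a *KAM torus*.

No Diophantine condition is imposed, and no uniform bound on the Lipschitz constants is required. In particular, the definition covers the $C^1$ linearizable circles that KAM theorems produce.

## 3 Near integrability results

**Theorem 3.1** (Dichotomy). *Consider a regular twist family. There are $\epsilon_0,C>0$, depending only on the family and on the bounds for $V_r$ and $Q_{i,a}$, such that the following holds for $0<\epsilon<\epsilon_0$.*

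*(i) If every active corner is separable, the points of $(\mathbb R/2\pi\mathbb Z)\times\mathcal I$ that lie on no KAM circle have area at most $C\sqrt\epsilon$.*

*(ii) If some active corner is not right-angled, there is no KAM circle. This remains true if $\Gamma$ is only required to be a continuous embedding.*

*(iii) If all active corners are right-angled and one of them is not separable, there is at most one KAM circle. There is none unless $N_1N_2<0$ at that corner.*

The threshold $\epsilon_0$ does not depend on how nearly the corner conditions hold. An arbitrarily small violation turns case (i) into case (ii) or (iii).

We begin with facts common to (i) and (iii). Suppose that all active corners are right-angled. By Lemmas 2.3(b) and 2.4, $F$ extends to an exact $C^1$ map. This map is $O(\epsilon)$-close in $C^1$ to the twist map
$$(\Theta,J)\mapsto(\Theta+2\pi K_0'(J),J).$$
It therefore has a $C^2$ generating function $h(\Theta,\Theta')$ with $h_{12}\neq0$, where subscripts denote partial derivatives and the angles are lifted to $\mathbb R$.

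For an active corner $c$, let $\sigma_c(\Theta,\Theta')$ be the angle of the orbit at the wall time of $c$, measured from the wall line of $c$. At $\epsilon=0$ it is, up to a constant, a convex combination of $\Theta$ and $\Theta'$ with weights $1/4$ and $3/4$ in some order. Thus both partial derivatives of $\sigma_c$ are positive for small $\epsilon$.

The set $\mathcal S$ consists of the curves $\sigma_c\in2\pi\mathbb Z$. Along an invariant graph both $\Theta$ and $\Theta'$ increase. Hence such a graph crosses the curve of each active corner exactly once.

### 3.1 Separable corners

We use the following case of [2, Theorem A]. Let $\hat H_0$ be smooth near a closed ball $B\subset\mathbb R^2$, with $\nabla\hat H_0$ a diffeomorphism there. Let $\tau>1$ and $l>2\tau+2$. There is $c_0>0$ such that, if $\|P\|_{C^l}\le c_0\gamma^2$ and $\gamma$ is small, then $\hat H_0+P$ has invariant graphs over $\mathbb T^2$ whose complement in $\mathbb T^2\times B$ has measure $O(\gamma)$. On each graph the flow is $C^1$-conjugate to a Diophantine linear flow.

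*Proof of Theorem 3.1(i).* By Lemmas 2.3(c) and 2.4(c), the two branches of $G$ have the same 3-jet along each wall line. The branches of $g$ both vanish on this line, so their difference is divisible by $(\Theta-\theta_0)^5$. The same is then true for $g_{J'}$. Hence $g$ and $g_{J'}$ are of class $C^{4,1}$, with norms $O(\epsilon)$.

The generating functions $\Theta J'+\lambda g$, $0\le\lambda\le1$, define an isotopy from the identity to $G$. Its Hamiltonian is $g(\Theta,J')$, where $\Theta$ is expressed through $(\Theta',J',\lambda)$ by
$$\Theta'=\Theta+\lambda g_{J'}(\Theta,J').$$
By the implicit function theorem, this Hamiltonian is $O(\epsilon)$ in $C^{4,1}$, jointly in all variables. No derivative is lost here, because $g_{J'}$ is as regular as $g$.

Let $\Phi^t$ be the flow of $K_0$. The map $F$ is a composition of the maps $G$ and the smooth flows of Lemma 2.4(a). Moving the integrable factors to the left gives
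$$F=\Phi^{2\pi}\circ F_n\circ\dots\circ F_1,\qquad n\le5.$$
Each $F_j$ is the time-one map of a Hamiltonian that is $O(\epsilon)$ in $C^{4,1}$.

Run these Hamiltonians successively in disjoint subintervals of $(0,2\pi)$, using smooth changes of time that are constant near the ends. This gives a Hamiltonian $P(\cdot,t)$ that vanishes near $t=0$ and $t=2\pi$. The $2\pi$-periodic Hamiltonian
$$\hat K=K_0+P(\Phi^{-t}(\cdot),t)$$
has period map $F$, and $\|\hat K-K_0\|_{C^{4,1}}=O(\epsilon)$.

Let $I_1$ be conjugate to $t$, and put
$$\hat H=\tfrac12(I_1+\hat K)^2,\qquad \hat H_0=\tfrac12(I_1+K_0(J))^2 .$$
We work near the region $1\le I_1+K_0\le2$. There $\hat H$ has the same orbits as $\hat K$, up to a change of time. The Hessian determinant of $\hat H_0$ is $(I_1+K_0)K_0''\ne0$.

Cover the region by finitely many small balls. In each of them apply the quoted theorem with $\tau=6/5$, $l=9/2$ and $\gamma$ a large multiple of $\sqrt\epsilon$. The resulting tori project to invariant graphs $J=J(\Theta,t)$ of $\hat K$. By Fubini's theorem, the points $(\Theta,J,t)$ lying on no such graph have volume $O(\sqrt\epsilon)$, for $J$ in a neighborhood of $\mathcal I$. The flow of $\hat K$ preserves area and changes $J$ by $O(\epsilon)$ in one period. Hence the same estimate holds on the section.

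Each torus meets the section in an invariant graph of $F$. The return map of an irrational linear flow to a closed $C^1$ transversal is $C^1$-conjugate to an irrational rotation. These graphs are therefore KAM circles. ∎

### 3.2 Corners that are not right-angled

*Proof of Theorem 3.1(ii).* Suppose that $\Gamma$ exists. Take the first wall time after $\pi/2$ that has a corner which is not right-angled. Up to this time the flow is a homeomorphism, so it carries $\Gamma$ to a homotopically non-trivial circle. This circle has finitely many points on the wall line of that corner. At some parameter $s_0$ it therefore passes from one side of the line to the other.

By Lemmas 2.3(a) and 2.4(c), its image under $G$ has two different one-sided limits at $s_0$. Both lie on the wall line, at distance $O(\epsilon)$ from each other.

The remaining motion cannot merge these two points. The smooth flows are injective. At a further wall time, each branch of $G$ is injective and preserves its closed strip and the boundary lines of that strip. So two different points can have a common image only if they lie on the same wall line. By the twist, however, the angles of our two points then differ by a small non-zero amount.

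Thus $F\circ\Gamma$ has different one-sided limits at $s_0$. This contradicts the continuity of $\Gamma(s+\omega)$. ∎

### 3.3 Right-angled corners that are not separable

Here $F$ is $C^1$, but its second derivative jumps. The next proposition shows that a KAM circle cannot pass through such a jump. It needs no smallness assumption.

**Proposition 3.2** (Jump obstruction). *Let $\omega$ be irrational. Let $X$ be an increasing bi-Lipschitz function with $X(s+1)=X(s)+2\pi$, and put $z(s)=(X(s),X(s+\omega))$. Let $h$ be $C^2$ near $z$ and invariant under the shift by $(2\pi,2\pi)$, with $h_{12}<0$ and*
$$h_2(z(s))+h_1(z(s+\omega))=0. \tag{4}$$

*Assume that, up to this shift, $h$ is smooth except on finitely many disjoint smooth arcs $\{\sigma_c=0\}$, and is smooth up to each arc from both sides. Assume that each $\sigma_c$ has positive partial derivatives, and that its arc crosses $z$ at the parameter $s_c$. Finally, assume that for $c\neq c'$*
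$$s_c-s_{c'}\notin\mathbb Z\omega+\mathbb Z,\qquad 2(s_c-s_{c'})\in\mathbb Z\omega+\mathbb Z. \tag{5}$$

*Then the two branches of $h$ have the same 3-jet at every point $z(s_c)$.*

*Proof.* For a function $v$ write $v_+(s)=v(s+\omega)$, $v^r(s)=v(s+r)$ and $\hat v=(v,v_+)$. Integrals and norms are over $\mathbb R/\mathbb Z$ unless indicated. Derivatives of $h$ are evaluated on $z$ unless indicated. Constants may depend on $h$ and $X$.

Put
$$\xi=X',\qquad \mu=\xi_+/\xi,\qquad m=-(h_{11}+h_{12}\mu).$$
The functions $\xi$ and $\mu$ are bounded above and away from zero. Differentiating (4) gives, almost everywhere,
$$m_+=h_{22}+h_{12}/\mu. \tag{6}$$

*Step 1: $\mu$ belongs to $H^1$.* Let $v$ be bounded and periodic. Use the definition of $m$ and (6) to eliminate $h_{11}$ and $h_{22}$. Since $\int(mv^2)_+=\int mv^2$, we obtain
$$\int h''(z)[\hat v,\hat v]=\int|h_{12}|\,\mu^{-1}(v_+-\mu v)^2 . \tag{7}$$
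The same identity holds with $z^r$ and $\mu^r$ in place of $z$ and $\mu$.

For small $r>0$ take $d=X^r-X$. This function is comparable to $r$, and $z^r=z+\hat d$. Consider
$$\mathcal E=h''(z)[\hat d,\hat d]+h''(z^r)[\hat d,\hat d]-2\big(\nabla h(z^r)-\nabla h(z)\big)\cdot\hat d .$$
It is twice the error of the trapezoid rule for the function $\lambda\mapsto h''(z+\lambda\hat d)[\hat d,\hat d]$ on $[0,1]$.

Since $h''$ is Lipschitz, $\mathcal E=O(r^3)$ everywhere. If the segment from $z$ to $z^r$ misses the singular arcs, then $\mathcal E=O(r^4)$. By the monotonicity of $\sigma_c$, the segment meets an arc only when $s\le s_c\le s+r$. These parameters form a set of measure $O(r)$, so $\int\mathcal E=O(r^4)$.

Both $z$ and $z^r$ satisfy (4), so the last term of $\mathcal E$ integrates to zero. By (7), the integrals of the other two terms are non-negative. Each is therefore $O(r^4)$, which gives
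$$\|d_+/d-\mu\|_{L^2}+\|d_+/d-\mu^r\|_{L^2}\le Cr .$$
Thus $\|\mu^r-\mu\|_{L^2}\le Cr$, and $\mu\in H^1$.

*Step 2: an equation with a jump.* Now $m\in H^1$ as well, and $Y=m'/\xi\in L^2$. Differentiate (6) and the definition of $m$, and form $\mu^2m_+'-m'$. The terms containing $\mu'$ cancel. After division by $\xi$ we obtain
$$\mu^3Y_+=Y+f,\qquad f=h'''(z)[(1,\mu),(1,\mu),(1,\mu)]. \tag{8}$$
The function $f$ is of class $H^1$ between the points $s_c$. Let $f'$ denote its derivative away from these points.

Near $z(s_c)$ the two branches of $h$ differ by $e\,\sigma_c^3$, with $e$ smooth. The jump of $f$ at $s_c$ is therefore
$$[f]=\pm6e\,(\partial_1\sigma_c+\mu\,\partial_2\sigma_c)^3 .$$
It vanishes only if the two 3-jets agree. Fix $c$ and suppose that $[f]\ne0$.

*Step 3: the jump cannot be cancelled.* Let $q$ be a large denominator of a continued fraction convergent of $\omega$. Then $\|n\omega\|\ge1/(2q)$ for $0<|n|<q$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Fix $0<\delta<1/4$ and put
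$$r=\delta/q,\qquad N=\lfloor q/4\rfloor,\qquad L_j=(s_c-r,s_c+r)+j\omega\quad(|j|\le N).$$
The intervals $L_j$ are disjoint. Their total length is at most $2\delta$, and only $L_0$ contains $s_c$.

None of them contains another point $s_{c'}$. Indeed, write $2(s_c-s_{c'})=k\omega$ modulo 1. If $2j+k\ne0$ and $q$ is large, then
$$\|s_c-s_{c'}+j\omega\|\ge\tfrac12\|(2j+k)\omega\|\ge1/(4q)>r.$$
If $2j+k=0$, the left side equals $1/2$ by (5).

Let $\Delta=\xi^3(Y^r-Y)$. Equation (8) gives
$$\Delta_+-\Delta=\xi^3\Big[f^r-f+\big((\mu/\mu^r)^3-1\big)(Y^r+f^r)\Big]. \tag{9}$$
Evaluate this at $s+j\omega$, with $s\in(s_c-r,s_c)$.

For $j\neq0$, the difference $f^r-f$ is bounded by $\int_{L_j}|f'|$. For $j=0$ it equals $[f]$, up to an error with the same bound. Also,
$$|(\mu/\mu^r)^3-1|\le C\int_{L_j}|\mu'|.$$
By the Cauchy–Schwarz inequality, the average over $s$ of the absolute value of the last product in (9) is at most
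$$\frac Cr\int_{L_j}|\mu'|\int_{L_j}(|Y|+1)\le C\int_{L_j}(\mu'^2+Y^2+1).$$

Sum (9) over $-n\le j<n$, where $1\le n\le N$. This yields
$$\frac1r\int_{s_c-r}^{s_c}|\Delta(s+n\omega)-\Delta(s-n\omega)|\,ds\ \ge\ (\operatorname{ess\,inf}\xi)^3\,|[f]|-C\int_{\bigcup L_j}\big(|f'|+\mu'^2+Y^2+1\big).$$
The last integrand is a fixed integrable function, and $|\bigcup L_j|\le2\delta$. We can therefore fix $\delta$ so small that the right side is at least some $\kappa>0$, for all large $q$.

Now sum over $n$, using the disjointness of the intervals:
$$\kappa Nr\le\int|\Delta|\le C\|Y^r-Y\|_{L^1}.$$
As $q\to\infty$, the left side tends to $\kappa\delta/4$. The right side tends to zero, since translation is continuous in $L^1$. This is a contradiction. ∎

*Proof of Theorem 3.1(iii).* Let $\Gamma$ be a KAM circle. By cutting off the $O(\epsilon)$ part of $h$, we may regard $F$ near $\Gamma$ as the restriction of an area-preserving $C^1$ twist map of the whole cylinder. By Birkhoff's theorem, every homotopically non-trivial invariant circle of such a map is a Lipschitz graph [5, Vol. 1, Chapter I].

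The lifted angle $X(s)$ of $\Gamma(s)$ is therefore bi-Lipschitz. It is increasing after reversing $s$ if necessary, and it satisfies (4). We may assume $h_{12}<0$, by changing the sign of $h$. For each active corner $c$ there is exactly one parameter $s_c$ whose orbit hits $c$ before returning.

We verify (5). Time reversal acts by $(\theta,I,t)\mapsto(-\theta,I,-t)$ in the straightened variables. By Lemma 2.3(b), an orbit that reaches a corner continues by retracing itself. It is thus symmetric about the time of that passage. An orbit through two different corners would be symmetric about two different times, and hence periodic. Since $\omega$ is irrational, the first part of (5) follows.

Let $\iota_*$ be time reversal followed by the flow from $t=-\pi/2$ to $t=\pi/2$. This is a continuous map of the section. If $k_c\pi$ is the wall time of $c$ in $(\pi/2,5\pi/2)$, the symmetry of the corner orbit gives
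$$\iota_*\Gamma(s_c+n\omega)=\Gamma(s_c+(k_c-n)\omega),\qquad n\in\mathbb Z.$$
By density, $\iota_*\Gamma(s)=\Gamma(2s_c+k_c\omega-s)$ for all $s$. Comparing this formula for two corners gives the second part of (5).

In particular, each point $z(s_c)$ lies on only one singular curve. Near this point $F$ is the map $G$ composed with smooth diffeomorphisms. All assumptions of Proposition 3.2 now hold. Hence the branches of $h$ have the same 3-jet at $z(s_c)$, and the branches of $F$ have the same 2-jet there.

By Lemmas 2.4(c) and 2.3(b), the velocity with which the torus enters each active corner satisfies (2). This velocity has $v_x,v_y<0$ and $|v|^2=2(E-U(c))$. If $(N_1,N_2)\ne(0,0)$, equation (2) has at most one such solution, and it has none unless $N_1N_2<0$.

All KAM circles must therefore contain one and the same orbit. This orbit is dense in each of them, so they coincide. ∎

## 4 Example

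Take the quadrant $q_1,q_2\ge0$ with
$$V_i=q_i+\tfrac12\nu_i^2q_i^2,\qquad \nu_i>0,\qquad E>0.$$
The periods are $T_i=\frac2{\nu_i}\arctan(\nu_i\sqrt{2H_i})$, and they increase strictly with $H_i$. Every compact subinterval of $0<H_2<E$ thus gives a regular twist family with one active corner. Theorem 3.1 gives the following conclusions for small $\epsilon>0$.

*Coupling.* If the walls are unchanged, then $N_1=N_2=\epsilon\,\partial_1\partial_2V_r(0)$. The coupling $V_r=q_1^2q_2$ leaves KAM tori on all but $O(\sqrt\epsilon)$ of the region. The coupling $V_r=q_1q_2$ leaves none.

*Tilt.* Let $V_r=0$. Tilting one wall leaves no KAM tori. Rotating both walls by the angle $\epsilon$ keeps the right angle, and gives
$$N_1=N_2=\tfrac12(\nu_2^2-\nu_1^2)\sin2\epsilon .$$
Again no KAM tori are left when $\nu_1\ne\nu_2$. For a single wall, in contrast, a small tilt preserves most tori [8].

*Compensation.* Bend the first wall to $q_1=\epsilon q_2^2/2$, and take $V_r=\lambda q_1q_2$. Then $N_1=N_2=\epsilon(\lambda-3)$. For $\lambda=3$, the bending alone and the coupling alone each destroy all KAM tori. Together they preserve all but $O(\sqrt\epsilon)$ of them.

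The theorem also applies to billiards in a perturbed rectangle, where $U=0$. Separability then means that the angle is right and
$$k_1'=k_2'=3k_1k_2 .$$
These relations hold where two confocal conics intersect. They must do so by Lemma 2.3, since reflections in confocal conics commute.

## 5 Discussion

Near integrability in the KAM sense was characterized for separable impact systems in product domains. It holds for all small perturbations when the tori reach no corner, as with one wall or two parallel walls. Otherwise it requires three conditions at each active corner, and these involve only the 2-jet of the potential and the 3-jets of the walls there. No condition away from the corners is needed.

The scope of the result should be kept in mind. The data are assumed smooth, and neighborhoods of separatrices, tangencies and non-twist tori are excluded. Theorem 3.1 concerns the continuations of the unperturbed tori, and it does not exclude elliptic islands. In case (iii) it also does not exclude invariant circles whose conjugacy to a rotation fails to be bi-Lipschitz. We do not know the measure of such circles, nor whether the single exceptional KAM circle can occur.

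For soft walls of fixed steepness the flow is smooth, and the corner obstruction is absent. How the KAM tori are lost as the steepness grows is left open.

## Appendix A. The commutator of the reflections

We use the coordinates $(x,y)$ of a right-angled corner. A curve in $\Lambda$ that is transverse to $L$ sweeps out the graph of $du$, where $u$ is a smooth solution near $c$ of
$$\tfrac12(u_x^2+u_y^2)+U=E .$$
Two such curves have contact of order $n$ on $L$ exactly when the corresponding solutions have the same $(n+1)$-jet at $c$, up to a constant. The reflection $R_i$ replaces $u$ by the solution that has the same values on the wall of type $i$ and the opposite normal derivative.

All quantities below are evaluated at $c$. Put $v_1=u_x\ne0$ and $v_2=u_y\neq0$. Differentiating the equation gives
$$v_1u_{xy}+v_2u_{yy}=-U_y, \tag{10}$$
$$v_1u_{xyy}+v_2u_{yyy}+u_{xy}^2+u_{yy}^2=-U_{yy}, \tag{11}$$
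$$v_1u_{xxy}+v_2u_{xyy}+u_{xy}(u_{xx}+u_{yy})=-U_{xy}. \tag{12}$$
It also gives the mirror images of (10) and (11), obtained by exchanging $x$ with $y$ and the index 1 with 2. Hence $v_1,v_2,u_{xy}$ determine the 2-jet of $u$. Together with $u_{xyy}$ they determine the 3-jet.

**Second order.** The reflection $R_1$ reverses $v_1$. It preserves the first three derivatives of $u$ along the first wall, which are
$$v_2,\qquad n_1=u_{yy}+k_1v_1,\qquad u_{yyy}+3k_1u_{xy}+k_1'v_1 . \tag{13}$$
Put $w_1=u_{xy}-k_1v_2$. Equation (10) reads
$$v_1w_1+v_2n_1=-U_y, \tag{14}$$
so $R_1$ reverses $w_1$. Let $\rho=u_{xy}-k_1v_2-k_2v_1$, so that $w_1=\rho+k_2v_1$. By the above and its mirror image, the reflections act on 2-jets by
$$R_1(v_1,v_2,\rho)=(-v_1,v_2,-\rho),\qquad R_2(v_1,v_2,\rho)=(v_1,-v_2,-\rho). \tag{15}$$
These two actions commute. Thus $T_+u$ and $T_-u$ have the same 2-jet.

**Third order.** By (11) and (13), $R_1$ preserves
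$$v_1u_{xyy}+u_{xy}^2+u_{yy}^2-3k_1v_2u_{xy}-k_1'v_1v_2 .$$
Substitute $u_{xy}=w_1+k_1v_2$ and $u_{yy}=n_1-k_1v_1$, and drop the terms that are separately invariant. It follows that $R_1$ preserves
$$v_1u_{xyy}-k_1v_2w_1-2k_1v_1n_1-k_1'v_1v_2 .$$
Multiply this by $v_2/v_1$ and add $w_1n_1$. We find that $R_1$ reverses
$$B_1=v_2u_{xyy}+w_1n_1-k_1\frac{v_2^2}{v_1}w_1-2k_1v_2n_1-k_1'v_2^2 .$$
Likewise, $R_2$ reverses the mirror expression $B_2$.

By (12) and (14), the sum $M=B_1+B_2$ depends only on the 2-jet. Explicitly, $M=-U_{xy}+M_1+M_2$, where
$$M_1=3k_1U_y+k_1\Big(4v_1-\frac{v_2^2}{v_1}\Big)(\rho+k_2v_1)+k_1^2v_1v_2-k_1'v_2^2$$
and $M_2$ is its mirror image.

We have
$$B_1(R_1u)=-B_1(u),\qquad B_1(R_2u)=M(R_2u)+M(u)-B_1(u).$$
Consequently,
$$B_1(R_2R_1u)-B_1(R_1R_2u)=M(u)+M(R_1u)+M(R_2u)+M(R_2R_1u).$$
The right side is four times the average of $M$ over the group generated by (15). The terms containing $\rho$ or $v_1v_2$ average to zero. The average is therefore
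$$-U_{xy}+3k_1U_y+3k_2U_x+3k_1k_2(v_1^2+v_2^2)-k_1'v_2^2-k_2'v_1^2=-\frac{N_1v_2^2+N_2v_1^2}{v_1^2+v_2^2},$$
where we used (1) and $v_1^2+v_2^2=2(E-U)$.

Finally, $B_1$ equals $v_2u_{xyy}$ plus a function of the 2-jet. Hence $T_+u$ and $T_-u$ have the same 3-jet exactly when (2) holds, as claimed in the proof of Lemma 2.3.

## References

[1] L. Becker, S. Elliott, B. Firester, S. Gonen Cohen, M. Pnueli and V. Rom-Kedar, Impact Hamiltonian systems and polygonal billiards, in *Hamiltonian Systems*, MSRI Publications 72, 2024.

[2] A. Bounemoura, Positive measure of KAM tori for finitely differentiable Hamiltonians, *J. Éc. polytech. Math.* 7 (2020); arXiv:1812.03067.

[3] K. Frączek and V. Rom-Kedar, Non-uniform ergodic properties of Hamiltonian flows with impacts, *Ergodic Theory Dynam. Systems* 43 (2023).

[4] A. Glutsyuk, On 4-reflective complex analytic planar billiards, *J. Geom. Anal.* 27 (2017); arXiv:1405.5990.

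[5] M. Herman, *Sur les courbes invariantes par les difféomorphismes de l'anneau*, Vols. 1 and 2, Astérisque 103–104 (1983) and 144 (1986).

[6] A. Hubacher, Instability of the boundary in the billiard ball problem, *Comm. Math. Phys.* 108 (1987).

[7] M. Kloc and V. Rom-Kedar, Smooth Hamiltonian systems with soft impacts, *SIAM J. Appl. Dyn. Syst.* 13 (2014).

[8] M. Pnueli and V. Rom-Kedar, On near integrability of some impact systems, *SIAM J. Appl. Dyn. Syst.* 17 (2018); arXiv:1803.10987.

[9] M. Pnueli and V. Rom-Kedar, On the structure of Hamiltonian impact systems, *Nonlinearity* 34 (2021); arXiv:1903.08851.

[10] M. Pnueli and V. Rom-Kedar, Near tangent dynamics in a class of Hamiltonian impact systems, *SIAM J. Appl. Dyn. Syst.* 21 (2022); arXiv:2110.11637.

[11] D. Turaev and V. Rom-Kedar, Soft billiards with corners, *J. Stat. Phys.* 112 (2003); arXiv:nlin/0209061.

[12] V. Zharnitsky, Invariant tori in Hamiltonian systems with impacts, *Comm. Math. Phys.* 211 (2000).
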